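\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\WTP}{\texttt{WTP}}
\newcommand{\RAOCO}{\texttt{RAOCO}}
\newcommand{\Replace}{\texttt{Replace}}
\newcommand{\Threshold}{\texttt{Threshold}}
\newcommand{\spara}[1]{\smallbreak\noindent\textbf{#1}}

\title{Online Two-Stage Submodular Maximization\\ without Relaxation or Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Online Two-Stage Submodular Maximization, a learner keeps $\ell$ of $n$
elements, and a submodular objective revealed afterwards is maximized over the
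independent subsets of those elements. For weighted threshold potentials,
\citet{NSIT25} state a polynomial-time $O(\sqrt T)$ bound on $\alpha$-regret,
with $\alpha=(1-1/e)^2$ for general matroids and
$\alpha=(1-1/e)(1-e^{-k}k^k/k!)$ for uniform matroids of rank $k$. We give a
short proof of this guarantee, using a simpler algorithm than theirs: $\ell$
copies of Hedge choose one element each. The proof needs no linear program,
dependent rounding or contention resolution. It applies to all monotone
submodular objectives, raises the ratio for general matroids to $(1-e^{-2})/2$,
and reduces the dependence of the regret on $n$ from $\sqrt n$ to $\sqrt{\ln n}$.
\end{abstract}

\section{Introduction}

A recommender system with a large catalog may cache $\ell$ items and serve each
user from the cache alone. \citet{BMKS16} modeled the choice of the cache as
\emph{Two-Stage Submodular Maximization}: given monotone submodular utilities
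$f_1,\dots,f_T$ on a ground set $V$ and a matroid $\calM$ (uniform, in their
work), solve
\[
\max_{X\subseteq V,\ |X|\le\ell}\ \sum_{t=1}^T F_t(X),
\qquad\text{where}\quad
F_t(X)=\max\{f_t(S): S\subseteq X,\ S\in\calM\}.
\]
\citet{NSIT25} introduced the online problem, in which a cache is chosen in
every round before $f_t$ is seen. The rewards $F_t$ need not be submodular and
are NP-hard to evaluate. Their main result (Theorem~5.1 there) is a no-regret
guarantee for Weighted Threshold Potential (\WTP) functions. Its proof runs
online convex optimization on a concave relaxation of $F_t$, finds
supergradients by the ellipsoid method, applies pipage rounding, and analyzes
the rounding through contention resolution for dependent distributions.

We obtain the guarantee without these steps. The cache is divided into $\ell$
slots, and each slot has its own experts algorithm. Once $f_t$ is revealed, we
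scan the slots in order and build a second-stage solution from their contents.
Each slot is then told how much every element would have contributed in its
place. A potential function shows that the scan reaches an $\alpha$ fraction of
any competing solution, up to an error that sums to the experts' regret.

\spara{Scope.}
\citet{NSIT25} phrase their theorem for their own algorithm, \RAOCO. We prove
that its entire guarantee (function class, both ratios, regret bound and
running time) is met by a \emph{different} algorithm. We do not prove it for
\RAOCO. Appendix~\ref{app:raoco} explains why: the statement about \RAOCO{}
needs an additional normalization to be true, and its published proof has a gap
that remains after normalizing.

\section{Related work}

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
Reference & Objectives & Matroid & Ratio $\alpha$ & $\alpha$-regret\\
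\midrule
\citet{SZKK17} & submodular & general & $(1-e^{-2})/2\approx0.43$ & (offline)\\
\citet{NSIT25} & \WTP & general & $(1-1/e)^2\approx0.40$ & $O(\ell H\sqrt{nT})$\\
\citet{NSIT25} & \WTP & uniform & $(1-1/e)c_k$ & $O(\ell H\sqrt{nT})$\\
\midrule
This paper & submodular & general & $(1-e^{-2})/2$ & $O(\ell H\sqrt{T\ln n})$\\
This paper & submodular & uniform & $(1-1/e)c_k$ & $O(\ell H\sqrt{T\ln n})$\\
\bottomrule
\end{tabular}
\caption{Stated guarantees for monotone objectives. Here
$c_k=1-e^{-k}k^k/k!$, and $H$ bounds the value of a single element
($H=GM^2$ for the \WTP{} class of Section~\ref{sec:prelim}).}
\end{table}

\spara{Two-Stage Submodular Maximization.}
Offline, \citet{BMKS16} treat cardinality constraints by relaxation and
rounding, and \citet{SZKK17} treat general matroids with Replacement-Greedy.
Our scan for general matroids is the update rule of Replacement-Greedy, and
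inequality~\eqref{eq:swap} is the core of its analysis. For that case we only
make their argument work online. We know of no proof of the online guarantee
other than that of \citet{NSIT25}, who leave general monotone submodular
objectives open.

\spara{Online Submodular Maximization.}
Assigning one experts algorithm to each greedy step is the idea of
\citet{SG08}, developed into a general reduction by \citet{NGWSB23}.
\citet{SONTI24} instead reduce \WTP{} objectives to online convex optimization,
which is the route \RAOCO{} follows. \citet{NT26} reduce the one-stage problem
to linear optimization on the simplex, using independent draws and weights that
are powers of $1-1/k$. Our weights for uniform matroids are averages of such
powers.

\spara{Threshold Rules.}
Accepting a value when it lies in a prescribed upper quantile is a standard
device in prophet inequalities and posted pricing. The constant $c_k$ arises
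there as the correlation gap of the uniform matroid \citep{Yan11}. We apply
this device to marginal gains.

\section{Technical Preliminary}\label{sec:prelim}

\spara{Submodular Functions and Matroids.}
Let $V=[n]$. We write $S+i$ for $S\cup\{i\}$, $S-j$ for $S\setminus\{j\}$, and
$f(i\mid S)$ for $f(S+i)-f(S)$. For a vector $h$, let $h(O)=\sum_{i\in O}h_i$.
We use the convention $0^0=1$. Let $\calF_H$ be the class of monotone
submodular functions with $f(\emptyset)=0$ and $f(\{i\})\le H$ for all $i$.
Every $f\in\calF_H$ satisfies $0\le f(i\mid S)\le H$ and
\begin{equation}\label{eq:sub}
\sum_{o\in O}f(o\mid S)\ \ge\ f(O)-f(S),
\qquad
\sum_{j\in S}f(j\mid S-j)\ \le\ f(S).
\end{equation}
For the first inequality add the elements of $O$ to $S$ one at a time, and for
the second build $S$ from $\emptyset$ one element at a time.

A matroid $\calM$ is identified with its family of independent sets and is
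given by an independence oracle. We need one classical fact.

\begin{theorem}[\citealp{Bru69}]\label{thm:exchange}
For bases $A,B$ of a matroid there is a bijection $\pi:A\to B$, equal to the
identity on $A\cap B$, such that $B-\pi(a)+a$ is a base for every $a\in A$.
\end{theorem}

\spara{Prediction with Expert Advice.}
Given past reward vectors $h_1,\dots,h_{t-1}$, the Hedge algorithm outputs the
distribution $p_t$ on $V$ with $p_{t,i}\propto\exp(\eta\sum_{\tau<t}h_{\tau,i})$.

\begin{theorem}[{\citealp[Theorem~2.2]{CL06}}]\label{thm:hedge}
With $\eta=\sqrt{8\ln n/T}/H$, every sequence $h_1,\dots,h_T\in[0,H]^n$ satisfies
\[
\max_{i\in V}\sum_{t=1}^T h_{t,i}-\sum_{t=1}^T\langle p_t,h_t\rangle
\ \le\ H\sqrt{(T/2)\ln n}.
\]
\end{theorem}
\noindent This bound is deterministic, so $h_t$ is allowed to depend on $p_t$.

\spara{Weighted Threshold Potentials.}
The \WTP{} class $\calF_{G,M}$ consists of the functions
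$f(S)=\sum_j \gamma_j\min\{b_j,\sum_{i\in S}w_{ji}\}$ with at most $G$ terms and
all parameters in $[0,M]$. We use only two of its properties:
$\calF_{G,M}\subseteq\calF_{GM^2}$, and one evaluation takes $O(Gn)$ arithmetic
operations.

\section{Online Two-Stage Submodular Maximization}

A sequence $f_1,\dots,f_T$ is fixed in advance and hidden from the learner. In
round $t$ the learner plays a set $X_t$ of size at most $\ell$, earns
$F_t(X_t)$, and gains access to the values of $f_t$. Its $\alpha$-regret is
\[
\calR_{\alpha,T}=\alpha\max_{|X|\le\ell}\sum_{t=1}^T F_t(X)-\sum_{t=1}^T F_t(X_t).
\]
We assume $1\le\ell\le n$, since for larger $\ell$ one can always play $V$.

\section{Our Algorithm}

\subsection{Description of the Algorithm}

Algorithm~\ref{alg:main} draws one element per slot and computes feedback by
one of two scans. A scan receives the function $f$, the distributions
$p^1,\dots,p^\ell$ and the draws $e^1,\dots,e^\ell$ of the current round. It
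starts from $S=\emptyset$ and visits $s=1,\dots,\ell$, keeping $S$ an
independent subset of the draws seen so far.

\begin{algorithm}[h]
\caption{One copy of Hedge per slot}\label{alg:main}
\begin{algorithmic}[1]
\For{$t=1,\dots,T$}
\State For each $s\in[\ell]$, get $p_t^s$ from copy $s$ and independently draw $e_t^s\sim p_t^s$.
\State Play $X_t=\{e_t^1,\dots,e_t^\ell\}$ and observe $f_t$.
\State Compute $h_t^1,\dots,h_t^\ell$ by \Threshold{} if $\calM$ is uniform, and by \Replace{} otherwise.
\State For each $s\in[\ell]$, give the reward vector $h_t^s$ to copy $s$.
\EndFor
\end{algorithmic}
\end{algorithm}

\spara{The Scan \Replace.}
Let $w_s=(1-2/\ell)^{\ell-s}$. At slot $s$:
\begin{enumerate}
\item For each $i\in V$, let $S^i$ maximize $f$ among $S$ and the independent
sets of the form $S+i$ or $S-j+i$ with $j\in S$. Put $g_i=f(S^i)-f(S)$.
\item Output $h^s=w_s\,g$ and set $S\gets S^{e^s}$.
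\end{enumerate}

\spara{The Scan \Threshold.}
Let the rank $k\ge1$ be at most $\ell$. (If $k>\ell$, use $\ell$ in its place,
which changes no reward.) Put $q=k/\ell$ and $r=1-1/k$, let $B_j$ be binomial
with $j$ trials and success probability $q$, and define
\[
W_s(m)=\E\big[r^{\min\{k-m,\;B_{\ell-s}\}}\big],
\qquad 0\le s\le\ell,\quad 0\le m\le k.
\]
Then $W_\ell(m)=W_s(k)=1$, and conditioning on one trial gives
\begin{equation}\label{eq:W}
W_{s-1}(m)=(1-q)\,W_s(m)+qr\,W_s(m+1)\qquad\text{for } m<k.
\end{equation}
The scan keeps a count $m$ of accepted draws, initially $0$. If $m=k$ at slot
$s$, it outputs $h^s=0$ and changes nothing. Otherwise:
\begin{enumerate}
\item Put $g_i=f(i\mid S)$. Choose $\lambda\ge0$ and $a\in[0,1]^n$ such that
\[
a_i=1\ \text{ if } g_i>\lambda,\qquad a_i=0\ \text{ if } g_i<\lambda,
\qquad \textstyle\sum_i p^s_i a_i=q.
\]
To find them, take elements in decreasing order of $g_i$ until their
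$p^s$-mass reaches $q$, the last one fractionally, and let $\lambda$ be the gain
of that last element.
\item Output $h^s_i=W_s(m+1)\,(g_i-\lambda)^+$ for all $i\in V$.
\item With probability $a_{e^s}$, accept the draw: $S\gets S+e^s$ and $m\gets m+1$.
\end{enumerate}

For $f\in\calF_H$, both scans have gains in $[0,H]$ and use weights in $[0,1]$.
Hence $h^s\in[0,H]^n$.

\subsection{Main Result}

\begin{theorem}\label{thm:main}
Let $\alpha=(1-1/e)(1-e^{-k}k^k/k!)$ if $\calM$ is uniform of rank $k$, and
$\alpha=(1-e^{-2})/2$ otherwise. For all $f_1,\dots,f_T\in\calF_H$,
Algorithm~\ref{alg:main} satisfies
\[
\E[\calR_{\alpha,T}]\ \le\ \ell H\sqrt{(T/2)\ln n},
\]
and each round uses polynomially many (in $n$) oracle calls and arithmetic
operations.

In particular, on $\calF_{G,M}$ it runs in time polynomial in $n$, $G$ and
$\log M$ per round, and
$\E[\calR_{c_\calM(1-1/e),T}]=O(\ell GM^2\sqrt{nT})$, where
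$c_\calM=1-e^{-k}k^k/k!$ if $\calM$ is uniform of rank $k$ and $c_\calM=1-1/e$
otherwise.
\end{theorem}

The proof rests on one inequality about a single round, which we establish for
each scan. Fix $f\in\calF_H$, with second-stage reward $F$, and arbitrary
distributions $p^1,\dots,p^\ell$. Draw $e^s\sim p^s$ independently and let
$X=\{e^1,\dots,e^\ell\}$. For $O\in\calM$ define
\[
\rho_s(O)=\tfrac1\ell\,h^s(O)-\langle p^s,h^s\rangle .
\]
The inequality is
\begin{equation}\label{eq:round}
\E[F(X)]\ \ge\ \beta f(O)-\sum_{s=1}^{\ell}\E[\rho_s(O)]
\qquad\text{for every } O\in\calM.
\end{equation}

\begin{lemma}\label{lem:replace}
For any matroid, \Replace{} satisfies \eqref{eq:round} with $\beta=(1-e^{-2})/2$.
\end{lemma}

\begin{lemma}\label{lem:threshold}
For the uniform matroid of rank $k\le\ell$, \Threshold{} satisfies
\eqref{eq:round} with $\beta=(1-1/e)(1-e^{-k}k^k/k!)$. If $k=\ell$, it does so
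with $\beta=1-1/e$.
\end{lemma}

The lemmas are proved in Appendices~\ref{app:replace} and~\ref{app:threshold}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Regret.} Let $X^*$ be a best set in hindsight, and let $O_t\subseteq X^*$
be an independent set with $f_t(O_t)=F_t(X^*)$. These sets are not random.
Conditioning on the earlier rounds fixes $p_t^1,\dots,p_t^\ell$, so
\eqref{eq:round} applies to round $t$ with $O=O_t$ and some $\beta\ge\alpha$.
(A uniform matroid with $k>\ell$ is covered by the last sentence of
Lemma~\ref{lem:threshold}, as $|O_t|\le\ell$.) Summing over $t$ gives
\[
\E[\calR_{\alpha,T}]\ \le\ \sum_{s=1}^\ell
\E\Big[\sum_{t=1}^T\tfrac1\ell\,h_t^s(O_t)-\sum_{t=1}^T\langle p_t^s,h_t^s\rangle\Big].
\]
Since $h_t^s\ge0$, $O_t\subseteq X^*$ and $|X^*|\le\ell$,
\[
\sum_{t=1}^T\tfrac1\ell\,h_t^s(O_t)
\ \le\ \frac1\ell\sum_{i\in X^*}\sum_{t=1}^T h^s_{t,i}
\ \le\ \max_{i\in V}\sum_{t=1}^T h^s_{t,i}.
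\]
By Theorem~\ref{thm:hedge}, each of the $\ell$ brackets is therefore at most
$H\sqrt{(T/2)\ln n}$.

\emph{Running time.} \Replace{} examines $O(n\ell^2)$ sets. \Threshold{}
evaluates $O(n\ell)$ sets and sorts $\ell$ lists, and its $O(\ell^2)$ weights
are computed from \eqref{eq:W}. Each copy of Hedge needs $O(n)$ operations per
round.

For $\calF_{G,M}$, take $H=GM^2$ and use $\ln n\le n$ and
$(1-e^{-2})/2>(1-1/e)^2$. Lowering $\alpha$ can only lower $\calR_{\alpha,T}$.
\end{proof}

We counted the exponentials in Hedge as arithmetic operations. The proof uses
nothing about Hedge except its regret bound, so one may substitute online
gradient ascent on the simplex \citep{Zin03}. That choice needs neither
exponentials nor knowledge of $T$, and gives regret $O(\ell H\sqrt{nT})$.

\section{Conclusion}

The regret guarantee for online two-stage submodular maximization follows from
the standard experts bound and a one-round potential argument, and it holds for
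all monotone submodular objectives.

\spara{Limitations and Future Directions.}
Our algorithm needs full-information feedback, and we have not tested it
empirically. We do not know whether normalized \RAOCO{} attains the ratios
stated for it. For general matroids, a gap remains between $(1-e^{-2})/2$ and
the hardness bound $1-1/e$.

\appendix

\section{Proof of Lemma~\ref{lem:replace}}\label{app:replace}

In this appendix and the next, we fix $O\in\calM$ and write $\rho_s=\rho_s(O)$.
Let $S_s$ be the set held after slot $s$, so that $S_0=\emptyset$ and
$F(X)\ge f(S_\ell)$. Let $\E_s$ denote expectation conditioned on the draws and
coin flips of the slots before $s$. These determine $S_{s-1}$, $h^s$ and
$\rho_s$, and are independent of $e^s$.

We first show that at a slot with current set $S$,
\begin{equation}\label{eq:swap}
g(O)\ \ge\ f(O)-2f(S).
\end{equation}
Extend $O$ and $S$ to bases $A$ and $B$, and take $\pi$ from
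Theorem~\ref{thm:exchange}. For $o\in O$, the set $S-\pi(o)+o$ lies in the base
$B-\pi(o)+o$, so it is a candidate for $S^o$. Hence
\[
g_o\ \ge\ f(S-\pi(o)+o)-f(S)\ \ge\ f(o\mid S)-\big[f(S)-f(S-\pi(o))\big],
\]
where the second step uses $f(o\mid S-\pi(o))\ge f(o\mid S)$. The bracket is
$f(j\mid S-j)$ if $j=\pi(o)\in S$, and $0$ otherwise. Since $\pi$ is injective,
summing over $o$ and applying both parts of \eqref{eq:sub} gives \eqref{eq:swap}.

Now let $D_s=f(O)/2-f(S_s)$. By \eqref{eq:swap}, $h^s(O)\ge2w_sD_{s-1}$, so
\[
\E_s[w_sD_s]=w_sD_{s-1}-\langle p^s,h^s\rangle
=w_sD_{s-1}-\tfrac1\ell\,h^s(O)+\rho_s
\ \le\ w_{s-1}D_{s-1}+\rho_s .
\]
Take expectations and sum over $s$. As $w_\ell=1$,
\[
\E[f(S_\ell)]\ \ge\ \frac{1-w_0}{2}\,f(O)-\sum_{s=1}^\ell\E[\rho_s].
\]
Finally, $w_0=(1-2/\ell)^\ell\le e^{-2}$ for every $\ell\ge1$. \qed

\section{Proof of Lemma~\ref{lem:threshold}}\label{app:threshold}

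Let $m_s$ be the count after slot $s$, and define
$\Phi_s=W_s(m_s)\,(f(O)-f(S_s))$. We claim that
\begin{equation}\label{eq:drift}
\E_s[\Phi_s]\ \le\ \Phi_{s-1}+\rho_s .
\end{equation}
If $m_{s-1}=k$, then $\Phi_s=\Phi_{s-1}$ and $\rho_s=0$. Otherwise write
$m=m_{s-1}$, $D=f(O)-f(S_{s-1})$ and $W=W_s(m+1)$, and let
$\Gamma=\sum_i p^s_ia_ig_i$ be the expected gain at this slot. The choice of $a$
gives the first relation below, and \eqref{eq:sub} with $|O|\le k$ gives the
second:
\[
\Gamma=\sum_{i\in V} p^s_i\,(g_i-\lambda)^++\frac{k\lambda}{\ell},
\qquad
D\ \le\ g(O)\ \le\ \sum_{o\in O}(g_o-\lambda)^++k\lambda .
\]
Multiplying both by $W$, we get
\[
W\Gamma=\langle p^s,h^s\rangle+\frac{Wk\lambda}{\ell}
=\frac{h^s(O)+Wk\lambda}{\ell}-\rho_s\ \ge\ \frac{WD}{\ell}-\rho_s .
\]
The draw is accepted with probability exactly $q$, and $q-1/\ell=qr$. Therefore
\[
\E_s[\Phi_s]=(1-q)W_s(m)D+W(qD-\Gamma)
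\ \le\ \big[(1-q)W_s(m)+qrW\big]D+\rho_s ,
\]
which is \eqref{eq:drift} by \eqref{eq:W}. We have $\Phi_0=W_0(0)f(O)$ and
$\Phi_\ell=f(O)-f(S_\ell)$, so summing \eqref{eq:drift} proves \eqref{eq:round}
with $\beta=1-W_0(0)$.

It remains to bound this constant. The sequence $1-r^j$ is concave, vanishes at
$j=0$, and is at least $1-1/e$ at $j=k$. Hence
\[
1-W_0(0)=\E\big[1-r^{\min\{k,B_\ell\}}\big]
\ \ge\ (1-1/e)\,\frac{\E[\min\{k,B_\ell\}]}{k}.
\]
If $k=\ell$, then $B_\ell=k$ and the right side is $1-1/e$.

In general, a concave sequence $\varphi$ satisfies
$\varphi(j)\le\varphi(0)+j(\varphi(1)-\varphi(0))$ for all integers $j\ge0$,
with equality at $0$ and $1$. Replacing a Bernoulli variable of mean $q$ by a
Poisson variable of mean $q$ thus cannot increase the expectation of $\varphi$.
Apply this to the $\ell$ trials of $B_\ell$, one at a time. It gives
$\E[\min\{k,B_\ell\}]\ge\E[\min\{k,P\}]$, where $P$ is Poisson with mean $k$.
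Put $u_j=\Pr[P=j]$ and $u_{-1}=0$. Since $ju_j=ku_{j-1}$,
\[
k-\E[\min\{k,P\}]=\sum_{j=0}^{k}(k-j)u_j
=k\sum_{j=0}^{k}(u_j-u_{j-1})=k\,\frac{e^{-k}k^k}{k!}.
\]
So $1-W_0(0)\ge(1-1/e)(1-e^{-k}k^k/k!)$. \qed

\section{Why We Change the Algorithm}\label{app:raoco}

Nothing above depends on this appendix. It records two problems with the
statement and proof for \RAOCO{} in \citet{NSIT25}.

\spara{A Missing Normalization.}
The class $\calF_{G,M}$ allows $w_{ji}>b_j$, and \RAOCO{} can then have linear
regret. Take $n=5$ and $k=\ell=1$, and in every round use
\[
f(y)=5\min\{1,5y_1\}+\sum_{i=2}^5\min\{1,5y_i\}.
\]
The best single element earns $5$. The relaxation $\widetilde F(x)$ used by
\RAOCO{} is this same formula at a fractional point $x$, and its maximum is $9$.
With $\sigma=x_2+\dots+x_5$, we have $9-\widetilde F(x)\ge4-5\sigma$. Pipage
rounding returns one of the elements $2,\dots,5$ with probability at least
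$\sigma$, so the expected reward is at most
\[
5-4\sigma\ \le\ \tfrac95+\tfrac45\big(9-\widetilde F(x)\big).
\]
A policy with no regret for $\widetilde F$ thus earns at most $1.8\,T+o(T)$,
whereas $(1-1/e)^2\cdot5T>1.99\,T$. This problem is easy to repair: replace
$w_{ji}$ by $\min\{w_{ji},b_j\}$, as \citet{SONTI24} do.

\spara{The Contention Resolution Step.}
The rounding analysis relies on the first lemma of Appendix~B.2 of
\citet{NSIT25}. Suppose a scheme $\phi$ keeps each element of a random set $R$
with conditional probability at least $\gamma$. The lemma asserts that
$\E[f(\phi(R))]\ge\gamma\,\E[f(R')]$ for nonnegative monotone submodular $f$,
where $R'$ has independent coordinates and the same marginals as $R$.

This is false. In the free matroid on $\{1,2\}$, let $R$ be a uniformly random
subset. Let $\phi$ keep the set $\{1,2\}$ and map every other set to
$\emptyset$, so that $\gamma=1/2$. For $f(S)=\min\{1,|S|\}$, the two sides are
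$1/4$ and $3/8$.

The result being invoked \citep[Theorem~1.3]{CVZ14} assumes that $R$ has
independent coordinates and that the scheme is monotone. In the analysis of
\RAOCO, $R$ comes from pipage rounding, and the scheme is not shown to be
monotone. Our example shows a gap in that proof. It does not refute the bound
for normalized \RAOCO.

\end{document}
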